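# Vertex Fault-Tolerant Spanners and Connectivity Certificates without Randomness: Sequential and Parallel

Claude

*Autonomous unpublished manuscript*

## Abstract

An $f$-vertex fault-tolerant (VFT) spanner is a sparse subgraph that approximately preserves distances after any $f$ vertices fail. Parter [STOC 2022] constructed such spanners, with nearly optimal size, in randomized time $\widetilde O(m)$. Her deterministic version takes $\widetilde O(fm)$ time, and she asked for a deterministic linear-time algorithm.

We remove the factor $f$ that multiplies $m$, at a cost in the stretch. For $n$-vertex $m$-edge graphs with polynomially bounded weights, and for every $f$, we give the following deterministic algorithms.

- A sequential algorithm for $f$-VFT $O(k)$-spanners with $\widetilde O(f^{1-1/k}n^{1+1/k})$ edges. It runs in time $\widetilde O(m+fn^{1+\delta})$ for any fixed $\delta>0$.
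- A PRAM algorithm for $f$-VFT spanners with polylogarithmic stretch and $\widetilde O(fn)$ edges. It uses $\widetilde O(m)$ work and $\widetilde O(1)$ depth.

The second algorithm computes $\lambda$-vertex connectivity certificates with $\widetilde O(\lambda n)$ edges, for every $\lambda$. This matches the randomized bounds up to polylogarithmic factors, and improves on the $\widetilde O(\lambda m)$ work of Karger and Motwani [STOC 1993]. For small $k$ we do not attain the exact stretch $2k-1$.

## 1 Introduction

A $t$-spanner of a graph is a subgraph in which all distances grow by a factor of at most $t$. Every $n$-vertex graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges [ADD+93], which is optimal under Erdős' girth conjecture. Spanners of nearly this size can be built in near-linear time, with randomness [BS07] or without it [RTZ05]. This paper studies whether randomness is needed once the spanner must also tolerate failures.

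### 1.1 Vertex Fault-Tolerant Spanners

**Definition 1.1** ([CLPR10]). A subgraph $H\subseteq G$ is an *$f$-VFT $t$-spanner* if
$$\mathrm{dist}_{H\setminus F}(u,v)\le t\cdot \mathrm{dist}_{G\setminus F}(u,v)$$
for every set $F$ of at most $f$ vertices and all $u,v\notin F$.

**Size.** The first construction for general graphs, by Chechik, Langberg, Peleg and Roditty [CLPR10], had size exponential in $f$. Dinitz and Krauthgamer [DK11] made the dependence polynomial. For stretch $2k-1$, the bound $O(f^{1-1/k}n^{1+1/k})$ was established in [BDPW18, BP19], and it is tight under the girth conjecture. For any finite stretch, $\Omega(fn)$ edges may be necessary.

**Running time.** Polynomial-time constructions of nearly optimal and optimal size appeared in [DR20, BDR21]. Parter [Par22] then obtained time $\widetilde O(m)$. In her algorithm each vertex lies in $\Omega(f)$ clusters, and an edge is handled by inspecting $O(\log n)$ random clusters of an endpoint. Her deterministic version inspects all of them, which costs a factor of $f$ on every edge. She left the removal of this factor as an open problem.

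For edge faults, Chuzhoy and Parter [CP26] give deterministic algorithms, even in the dynamic setting, with a small polynomial overhead in time. For vertex faults we know of no earlier deterministic construction that avoids the factor $f$.

| Stretch | Size | Time | Deterministic | Citation |
|---|---|---|---|---|
| $2k-1$ | $O(f^{1-1/k}n^{1+1/k})$ | $\widetilde O(f^{1-1/k}n^{2+1/k}+f^2m)$ | no | [BDR21] |
| $2k-1$ | $\widetilde O(f^{1-1/k}n^{1+1/k})$ | $\widetilde O(m)$ | no | [Par22] |
| $2k-1$ | $\widetilde O(f^{1-1/k}n^{1+1/k})$ | $\widetilde O(fm)$ | yes | [Par22] |
| $O_\delta(k)$ | $\widetilde O(f^{1-1/k}n^{1+1/k})$ | $\widetilde O(m+fn^{1+\delta})$ | yes | **this paper** |
| $O(\log^4 n)$ | $\widetilde O(fn)$ | $\widetilde O(m)$ | yes | **this paper** |

*Table 1: Fast sequential constructions of $f$-VFT spanners.*

### 1.2 Connectivity Certificates

A *$\lambda$-vertex connectivity certificate* of $G$ is a spanning subgraph that is $\lambda$-vertex connected whenever $G$ is. Nagamochi and Ibaraki [NI92] compute one with fewer than $\lambda n$ edges in deterministic linear time, by scanning the vertices in an adaptively chosen order.

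The classical parallel algorithms [CKT93, KM97] pay a factor of $\lambda$ in the work. Since fault-tolerant spanners are certificates, [Par22] removed this factor using randomness.

| Size | Work | Depth | Deterministic | Citation |
|---|---|---|---|---|
| $\lambda(n-1)$ | $\widetilde O(\lambda m)$ | $\widetilde O(\lambda)$ | yes | [CKT93] |
| $O(\lambda n)$ | $\widetilde O(\lambda m)$ | $\widetilde O(1)$ | yes | [KM97] |
| $\widetilde O(\lambda n)$ | $\widetilde O(m)$ | $\widetilde O(1)$ | no | [Par22] |
| $\widetilde O(\lambda n)$ | $\widetilde O(m)$ | $\widetilde O(1)$ | yes | **this paper** |

*Table 2: Parallel constructions of $\lambda$-vertex connectivity certificates.*

### 1.3 Our Contribution

Graphs are simple and undirected, with weights in $[1,n^{O(1)}]$. We assume that $m\ge n$ and $1\le f\le n$.

**Theorem 1.2 (Sequential).** For all integers $1\le h\le k$, an $f$-VFT $O(h^3k)$-spanner with $\widetilde O(f^{1-1/k}n^{1+1/k})$ edges can be computed deterministically in time $\widetilde O(m+fn^{1+1/h})$.

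We can always return $G$ itself when it meets the size bound. The theorem therefore has the following consequences.

- For fixed $\delta>0$, we get stretch $O(k)$ in time $\widetilde O(m+fn^{1+\delta})$. Take $h=\lceil 1/\delta\rceil$ and replace $k$ by $\max\{k,h\}$.
- For $k\ge \log n/\log\log n$, we get the exact stretch $2k-1$ with the same size and time. In this range, dividing $k$ by a constant changes the size bound by only a polylogarithmic factor.
- For fixed $k$, fixed $0<c\le 1$ and $f\le n^{1-c}$, we get constant stretch and size $\widetilde O(f^{1-1/k}n^{1+1/k})$ in time $\widetilde O(m)$. Set both parameters to $\lceil k/c\rceil$.
- For every $f$, we get stretch $O(\log^4 n)$ and size $\widetilde O(fn)$ in time $\widetilde O(m)$. Set both parameters to $\lceil\log n\rceil$.

**Theorem 1.3 (Parallel).** There are deterministic PRAM algorithms with $\widetilde O(m)$ work and $\widetilde O(1)$ depth that compute:

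1. an $f$-VFT spanner with stretch $\log^{O(1)}n$ and $\widetilde O(fn)$ edges, for every $f$;
2. a $\lambda$-vertex connectivity certificate with $\widetilde O(\lambda n)$ edges, for every $\lambda$.

All our spanners tolerate any mixture of $f$ vertex and edge faults. The certificate preserves both the vertex connectivity and the edge connectivity of every pair, up to $\lambda$.

**Discussion and Open Problems.** For parallel certificates, our derandomization loses only polylogarithmic factors. For spanners, it answers the question of [Par22] only in part. Deterministic stretch $2k-1$ in time $\widetilde O(m)$ remains open, already for $k=2$. We also do not improve the deterministic bound of $\widetilde O(f)$ CONGEST rounds, because our algorithm compares $\Omega(f)$ labels across certain single edges.

### 1.4 Our Approach, in a Nutshell

Checking deterministically that one edge is protected against $f$ faults takes about $f$ steps. We do not speed up this check. Instead, we arrange to perform it on only about $n$ edges, although the output has about $fn$ edges. This requires separate bounds on the number of checks that fail and the number that succeed.

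**Few checks fail.** We color the vertices with $q$ colors, where $q$ is somewhat larger than $f$, so that every high-degree vertex has a neighbor of every color. Each color then groups these vertices into about $n/q$ stars. Contracting the stars gives a *quotient graph* for that color, initially without edges.

An edge fails its check if its endpoints are far apart in many quotients. We then add it to one of those quotients. Each quotient grows like a greedy spanner on about $n/q$ vertices, so all $q$ quotients together receive only about $n$ edges. Most of the output consists of star edges, which need no check.

**Few checks succeed.** Edges that pass are collected in an auxiliary *witness graph* $K$. Any edge whose endpoints are close in $K$ is discarded without a check. Hence $K$ also grows like a greedy spanner.

The graph $K$ need not be fault-tolerant. A path in $K$ only shows, by the triangle inequality, that its endpoints are close in many quotients. This conclusion holds even if every inner vertex of the path fails.

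**Overused vertices.** A vertex used by too many colors could destroy them all by failing. We set such vertices aside and recurse on their edges. They are few enough that the recursion increases the total number of vertices by only a constant factor per level, relative to the input.

**Related ideas.** Filling several structures with edges that they do not yet span goes back to [NI92, CLPR10]. Working with vertex sets of size about $n/f$ is the idea behind [DK11]. Connecting up dominating color classes is the approach of Censor-Hillel, Ghaffari and Kuhn [CGK14] to vertex connectivity. Adding a whole matching to a greedy spanner at once is due to Haeupler, Hershkowitz and Tan [HHT23]. Our contribution is the combination of quotients and a witness graph, which bounds the number of checks independently of $f$.

**Preliminaries.** Let $\ell=\lceil\log_2 n\rceil$, and assume that $n$ exceeds a suitable constant. The notation $\widetilde O$ hides powers of $\ell$, also when we work on smaller graphs.

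**Definition 1.4.** An edge $(u,v)$ is *$t$-protected* in $H$ if one of the following holds:

- it belongs to $H$; or
- for every set $F$ of at most $f$ vertices and edges with $u,v\notin F$, the graph $H\setminus F$ has a $u$–$v$ path with at most $t$ edges.

Protection is preserved when edges are added to $H$. If all edges of an unweighted graph are $t$-protected, then $H$ is an $f$-VFT $t$-spanner.

For a weighted graph, we treat each of the $O(\log n)$ weight classes $[2^i,2^{i+1})$ as an unweighted graph and take the union of the outputs. This at most doubles the stretch. From now on, all graphs are unweighted.

An *$\alpha$-proximity oracle* for a graph $X$ and a threshold $d$ labels each pair of vertices *near* or *far*. Pairs at distance at most $d$ are near, and near pairs have distance at most $\alpha d$. Write $|X|=|V(X)|+|E(X)|$.

**Fact 1.5.** Proximity oracles with query time $\widetilde O(1)$ can be built deterministically:

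- **(a)** with $\alpha=2h-1$, in time $\widetilde O(|X|\cdot|V(X)|^{1/h})$, for any integer $1\le h=O(\ell)$;
- **(b)** with $\alpha=\ell^{O(1)}$, in $\widetilde O(|X|)$ work and $\widetilde O(1)$ depth.

Part (a) is the deterministic distance oracle of [RTZ05]. Part (b) follows from the parallel sparse neighborhood covers of [REGH22, Theorem C.4] and [RGH+22]. Such a cover consists of $O(\ell)$ families of disjoint clusters of diameter at most $\alpha d$, and every ball of radius $d$ lies in some cluster. A pair is declared near if it shares a cluster.

The next two lemmas follow from known results, and we prove them in Appendix A. The first is an iterated form of the set balancing theorem of Ghaffari and Grunau [GG24].

**Lemma 1.6 (Splitting).** There is an integer $b=\Theta(\ell^2)$ with the following property. Given a set system of total size $T\le n^3$ and a power of two $q\le n$, one can color the ground set with $q$ colors so that every set $S$ has between $|S|/(2q)-b$ and $2|S|/q+b$ elements of each color. The algorithm is deterministic, with $\widetilde O(T)$ work and $\widetilde O(1)$ depth.

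The second is the sparsity bound for parallel greedy spanners [HHT23, BHP24, BHHT26].

**Lemma 1.7 (Parallel greedy).** Let $s\ge2$ be an integer. Let $X$ be an $N$-vertex graph formed by matchings $M_1,M_2,\dots$. Suppose that every edge of $M_i$ joins vertices at distance greater than $2s$ in $M_1\cup\dots\cup M_{i-1}$. Then $|E(X)|\le sN^{1+1/s}$.

**Roadmap.** Section 2 shows the main count in the simpler setting of connectivity. Section 3 gives the meta-algorithm, its analysis and its sequential implementation. Section 4 gives the parallel implementation, and Section 5 treats certificates.

## 2 Warm Up: Preserving Connectivity

Fix an integer $L$ and let $q>f(L+1)$. Suppose that $V$ is partitioned into classes $V_1,\dots,V_q$, and that every vertex $v$ has a neighbor $\pi_j(v)\in V_j$ for every $j$. Put all edges $(v,\pi_j(v))$ in $H$.

We maintain a forest $Q_j$ on each $V_j$ and a forest $K$ on $V$, all initially empty. A vertex is *saturated* once $L$ of its edges have been assigned in step 2 below. Scan the edges, skipping those with a saturated endpoint. For each remaining edge $(u,v)$:

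1. If $u$ and $v$ are connected in $K$, discard the edge.
2. Otherwise, look for a color $j$ such that $\pi_j(u)$ and $\pi_j(v)$ are disconnected in $Q_j$. If there is one, join them in $Q_j$, *assign* $(u,v)$ to $j$, and add $(u,v)$ to $H$.
3. If there is no such color, add $(u,v)$ to $K$ and discard it.

**Size and time.** The forests $Q_j$ have $n$ vertices in total, so fewer than $n$ edges are assigned. Also, fewer than $n$ edges enter $K$. The search through the $q$ colors therefore runs fewer than $2n$ times. The total time is $\widetilde O(m+qn)$, and $|H|\le(q+1)n$.

**Correctness.** If $u$ and $v$ are connected in $K$, then $\pi_j(u)$ and $\pi_j(v)$ are connected in $Q_j$ for every $j$. This gives a $u$–$v$ walk in $H$ whose inner vertices lie in $V_j$ or on edges assigned to $j$. A vertex plays these roles for at most $L+1$ colors. So some color survives any $f$ vertex faults.

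The skipped edges all touch one of the at most $2n/L$ saturated vertices. The general algorithm handles them by recursion.

## 3 Fault-Tolerant Spanners

### 3.1 Description of the Meta-Algorithm

Fix integers $2\le h\le k=O(\ell)$, and a construction of $\alpha$-proximity oracles with $\alpha=\ell^{O(1)}$. Set
$$x=(n/f)^{1/k},\qquad L=\lceil 64k\ell x\rceil,\qquad \varepsilon=\frac1{4\alpha h},\qquad t=12\alpha^2hk+2 .$$
Let $q$ be the least power of two greater than $2f(L+1)$, and let $D=2q(b+1)$. Thus $q,D=\widetilde O(fx)$. These parameters stay fixed throughout the recursion.

The algorithm works on *pieces*, which are subgraphs of $G$, starting with $G$ itself. Consider a piece with $\nu$ vertices. If $\nu\le D$, we add all its edges to $H$ and stop. Otherwise we perform the following three steps.

**Step 1: Colors and Cells.** A vertex is *heavy* if its degree in the piece is at least $D$. Add to $H$ every edge with a non-heavy endpoint.

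Apply Lemma 1.6 to the neighborhoods of the heavy vertices, together with the vertex set of the piece. This gives color classes $V_1,\dots,V_q$ with two properties.

- Every heavy vertex $v$ has at least $D/(2q)-b=1$ neighbor in each $V_j$. Fix one such neighbor $\pi_j(v)$, and add the *$j$-link* $(v,\pi_j(v))$ to $H$.
- Since $\nu>D$, we have $|V_j|\le 2\nu/q+b\le 3\nu/q$.

For each $z\in V_j$, divide $\pi_j^{-1}(z)$ into as few sets of size at most $q$ as possible. These sets are the *$j$-cells* with center $z$. The $j$-cells partition the heavy vertices, and their number is at most
$$|V_j|+\nu/q\le 4\nu/q. \tag{1}$$
Let $c_j(v)$ denote the $j$-cell containing $v$.

The *quotient* $Q_j$ is a graph on the $j$-cells, and the *witness graph* $K$ is a graph on the heavy vertices. All of these graphs start without edges. We keep a proximity oracle with threshold $2k$ for each $Q_j$, and one with threshold $2h$ for $K$.

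**Step 2: Processing the Live Edges.** We maintain a set $Z$ of *postponed* vertices, initially empty. An edge of the piece is *live* if it has no endpoint in $Z$ and the piece has neither added it to $H$ nor dropped it. In particular, live edges have heavy endpoints.

Let $\mu=\nu/(64\ell^2)$. We apply the following operations until no live edge remains. Their order is chosen by the implementation.

- **Drop.** Drop a live edge whose endpoints are near in $K$.
- **Round.** Choose a matching $M$ of at least $\mu$ live edges, each with endpoints far in $K$, and run the procedure below.
- **Postpone.** Add vertices to $Z$. This operation may add at most $\nu/(8\ell)$ vertices in total.
- **Keep.** Add live edges to $H$. This operation may add at most $\nu$ edges in total.

Two distinct pairs $(e,j)$ and $(e',j')$, each consisting of an edge and a color, *conflict* if $e=e'$, or if $j=j'$ and some $j$-cell meets both $e$ and $e'$.

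> **Procedure Round$(M)$**
>
> 1. For each $e=(u,v)\in M$, compute $C(e)=\{j: c_j(u)\text{ and }c_j(v)\text{ are far in }Q_j\}$.
> 2. Add to $K$ every edge $e\in M$ with $|C(e)|\le\varepsilon q$. Let $M'$ be the rest of $M$.
> 3. Let $P=\{(e,j):e\in M',\ j\in C(e)\}$. Select at least $\varepsilon|M'|/\beta$ pairs of $P$, no two of which conflict.
> 4. For each selected pair $((u,v),j)$, *assign* $(u,v)$ to $j$: add $(u,v)$ to $H$, and add $(c_j(u),c_j(v))$ to $Q_j$.
> 5. Add to $Z$ every *saturated* vertex, that is, every vertex incident to $L$ assigned edges.
> 6. Rebuild all oracles.

Here $\beta=\widetilde O(1)$. The selection in line 3 is implemented in Sections 3.4 and 4.1.

**Step 3: Recursion.** Split the vertices outside $Z$ into three sets $A_1,A_2,A_3$, each of size at most $\lceil\nu/3\rceil$. The $i$th child piece has vertex set $Z\cup A_i$, and receives the edges of the current piece between $Z$ and $A_i$. The edges inside $Z$ go to the first child. Recurse on the three children.

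### 3.2 Size Analysis and Auxiliary Claims

The first three claims concern one piece with $\nu>D$ vertices.

**Claim 3.1.** At most $h\nu^{1+1/h}$ edges enter $K$, and at most $4kx\nu$ edges are assigned.

*Proof.* Each round adds to $K$ a matching of pairs that were far, and hence at distance greater than $2h$. Lemma 1.7 gives the first bound.

The selected pairs do not conflict. So each round adds to $Q_j$ a matching of pairs of cells at distance greater than $2k$. Since $q>4f$, we have $4\nu/q\le n/f$. By (1) and Lemma 1.7,
$$|E(Q_j)|\le k\,(4\nu/q)^{1+1/k}\le 4kx\nu/q .$$
Summing over the $q$ colors gives the second bound. ∎

**Claim 3.2.** Every vertex is incident to at most $L$ assigned edges, and $|Z|\le\nu/(4\ell)$.

*Proof.* Since $M$ is a matching, a vertex gains at most one assigned edge per round. Once it has $L$ of them it enters $Z$, and none of its edges is live again.

By Claim 3.1, at most $8kx\nu/L\le\nu/(8\ell)$ vertices become saturated. The Postpone operation adds at most $\nu/(8\ell)$ more. ∎

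**Claim 3.3.** The number of rounds is $\widetilde O(n^{1/h})$.

*Proof.* In each round, the number of edges that enter $K$ or are assigned is at least
$$|M\setminus M'|+\varepsilon|M'|/\beta\ \ge\ \varepsilon\mu/\beta\ =\ \nu/\ell^{O(1)} .$$
By Claim 3.1 and $x\le n^{1/h}$, the total number of such edges is $\widetilde O(\nu n^{1/h})$. ∎

**Claim 3.4.** The recursion has depth at most $\ell$. The pieces on any one level are edge-disjoint and have at most $3n$ vertices in total.

*Proof.* By Claim 3.2, a child has at most $\lceil\nu/3\rceil+\nu/(4\ell)\le\nu/2$ vertices. This bounds the depth.

The children of a piece are edge-disjoint. Together they have $\nu+2|Z|\le(1+1/\ell)\nu$ vertices. Hence each level has at most $(1+1/\ell)^\ell n\le 3n$ vertices. ∎

**Lemma 3.5 (Size).** $|E(H)|=\widetilde O(f^{1-1/k}n^{1+1/k})$.

*Proof.* A piece with $\nu\le D$ contributes at most $D\nu$ edges. Any other piece contributes at most $D\nu$ edges at non-heavy vertices, $q\nu$ links, $L\nu$ assigned edges and $\nu$ kept edges. In both cases the contribution is $O(D\nu)$. By Claim 3.4, the total is $O(Dn\ell)=\widetilde O(fxn)$. ∎

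### 3.3 The Stretch Argument

Fix a piece with $\nu>D$, and consider its state at the end of Step 2. The graphs $K$ and $Q_j$ only gain edges. So every upper bound on a distance that held earlier still holds.

Let $U_j$ consist of $V_j$ and the endpoints of the edges assigned to $j$. Let $E_j$ consist of the $j$-links and the edges assigned to $j$. Note that $E_j\subseteq H$.

**Claim 3.6 (Lifting).** Let $u,v$ be heavy vertices with $\mathrm{dist}_{Q_j}(c_j(u),c_j(v))\le d$. Then there is a $u$–$v$ walk with at most $3d+2$ edges, all in $E_j$, whose inner vertices lie in $U_j$.

*Proof.* Take a path $C_0,\dots,C_r$ in $Q_j$ from $c_j(u)$ to $c_j(v)$, with $r\le d$. Let $z_i\in V_j$ be the center of $C_i$. For $1\le i\le r$, there is an edge $(a_i,a_i')$ assigned to $j$ with $a_i\in C_{i-1}$ and $a'_i\in C_i$.

Every member of a $j$-cell is joined to its center by a $j$-link. So the walk
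$$u,\ z_0,\ a_1,\ a'_1,\ z_1,\ \dots,\ a_r,\ a'_r,\ z_r,\ v$$
has the required properties. ∎

A fault set $F$ *damages* color $j$ if it contains a vertex of $U_j$ or an edge of $E_j$.

**Claim 3.7.** A set of at most $f$ vertices and edges damages fewer than $q/2$ colors.

*Proof.* By Claim 3.2, a vertex lies in at most $L+1$ of the sets $U_j$.

An edge lies in at most $2\le L+1$ of the sets $E_j$. Indeed, it can be a link only for the colors of its two endpoints. An edge that is not a link is assigned at most once, and a link is never assigned.

So at most $f(L+1)<q/2$ colors are damaged. ∎

**Lemma 3.8 (Main Stretch Lemma).** Every dropped edge is $t$-protected in $H$.

*Proof.* Let $(u,v)$ be a dropped edge. Let $F$ be a set of at most $f$ vertices and edges, with $u,v\notin F$. Since $u$ and $v$ were near in $K$, there is a path $u=w_0,\dots,w_r=v$ in $K$ with $r\le 2\alpha h$. This path may meet $F$.

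When the edge $e_i=(w_{i-1},w_i)$ entered $K$, its set $C(e_i)$ had at most $\varepsilon q$ colors. The union of these $r$ sets has at most $2\alpha h\varepsilon q=q/2$ colors. By Claim 3.7, some color $j$ lies outside this union and is not damaged by $F$.

For every $i$, the cells $c_j(w_{i-1})$ and $c_j(w_i)$ were near in $Q_j$ when $e_i$ entered $K$. Their distance is therefore at most $2\alpha k$. By the triangle inequality,
$$\mathrm{dist}_{Q_j}(c_j(u),c_j(v))\le 2\alpha h\cdot 2\alpha k=4\alpha^2hk .$$
Claim 3.6 now gives a $u$–$v$ walk in $H$ with at most $12\alpha^2hk+2=t$ edges. This walk avoids $F$, because $j$ is not damaged. ∎

**Corollary 3.9.** Every edge of $G$ is $t$-protected in $H$.

*Proof.* Each edge of a piece is added to $H$, is dropped, or has an endpoint in $Z$. In the last case it belongs to a child. Pieces without children add all their edges to $H$. The statement follows from Lemma 3.8 by induction on the recursion. ∎

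### 3.4 Implementation Details and Running Time Analysis

We use the oracles of Fact 1.5(a), so $\alpha=2h-1$. Consider a piece with $\nu>D$ vertices and $m_0$ edges. Step 1 takes $\widetilde O(m_0+\nu)$ time, since we store $O(q)$ entries for each heavy vertex and its degree exceeds $q$.

**Selecting pairs.** We have $|P|\ge\varepsilon q|M'|$. An edge occurs in at most $q$ pairs of $P$. A $j$-cell has at most $q$ vertices, so it meets at most $q$ edges of the matching $M$. Hence each pair conflicts with fewer than $3q$ others.

A greedy scan therefore selects at least $|P|/(3q)\ge\varepsilon|M'|/3$ pairs, in time $\widetilde O(|P|)$. We may take $\beta=3$.

**Cost of the rounds.** A round makes at most $q\nu=\widetilde O(f\nu n^{1/h})$ oracle queries. By (1) and Claim 3.1, the graphs $K,Q_1,\dots,Q_q$ have total size $\widetilde O(\nu n^{1/h})$. Rebuilding their oracles takes $\widetilde O(\nu n^{2/h})$ time. By Claim 3.3, all rounds together take time
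$$\widetilde O(f\nu n^{3/h}). \tag{2}$$

**Finding the matchings.** Scanning all live edges before every round would be too slow, so we work in passes. Let $m'$ be the number of live edges. If $m'\le\nu$, we keep them all and finish. Otherwise we run the following pass.

1. Let $\Delta=16\ell^2m'/\nu$. Postpone every vertex with more than $\Delta$ live edges.
2. Partition the remaining live edges into at most $2\Delta$ matchings.
3. Process these matchings one at a time. Drop the live edges of the current matching whose endpoints are near in $K$. If at least $\mu$ of its edges are still live, run a round on them and repeat with the same matching. Otherwise move to the next matching.

For item 2 we use the deterministic edge coloring of [GG24]. It takes $\widetilde O(m')$ time and uses $\Delta+O(\sqrt{\Delta\ell})$ colors. This is at most $2\Delta$, because $\Delta\ge16\ell^2$.

At the end of a pass, at most $2\Delta\mu=m'/2$ edges are live. Since $m_0\le\nu^2$, there are at most $\ell$ passes. Each pass postpones at most $2m'/\Delta=\nu/(8\ell^2)$ vertices. So the limits on Postpone and Keep are both respected.

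Each matching is scanned once when we reach it, and once more after each round run on it. The first scans cost $\widetilde O(m_0)$ over all passes. Each later scan costs $\widetilde O(\nu)$, and these scans are covered by (2).

*Proof of Theorem 1.2.* A piece takes $\widetilde O(m_0+f\nu n^{3/h})$ time. By Claim 3.4, the whole algorithm takes $\widetilde O(m+fn^{1+3/h})$ time. Lemma 3.5 bounds the size, and Corollary 3.9 gives stretch $t=O(h^3k)$.

Given the parameters $h\le k$ of the theorem, first cap both at $\ell$. This changes the claimed size and time by at most a constant factor. Then run the algorithm with parameters $3h$ and $3k$ on each weight class. ∎

## 4 Parallel Implementation (Proof of Theorem 1.3(1))

Set $h=k=\ell$ and use the oracles of Fact 1.5(b). Then $x\le2$ and $t=\ell^{O(1)}$. Provided that $\beta=\widetilde O(1)$, Claim 3.3 shows that each piece runs $\widetilde O(1)$ rounds.

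Besides sorting and prefix sums, we use maximal matching [IS86] and maximal independent set [GS89]. Both have deterministic algorithms with near-linear work and polylogarithmic depth.

### 4.1 Parallel Selection of Pairs

The conflict graph on $P$ can have degree $\Theta(q)$, so it is too large to build. We first pass to a subset of $P$ on which its degree is small.

**Claim 4.1.** Line 3 of Round can be implemented with $\beta=3b+4$, using $\widetilde O(|P|)$ work and $\widetilde O(1)$ depth.

*Proof.* Define a set system on $P$ with two kinds of sets:

- for each edge $e\in M'$, the pairs that contain $e$;
- for each color $j$ and each $j$-cell $C$, the pairs $(e,j)$ such that $e$ meets $C$.

We list only the nonempty sets. Each set has at most $q$ elements, and each pair lies in three sets. Two pairs conflict exactly when they share a set.

Apply Lemma 1.6 to split $P$ into $q$ classes. Every set has at most $b+2$ elements in each class. Let $P'$ be the largest class, so that $|P'|\ge|P|/q\ge\varepsilon|M'|$.

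The conflict graph on $P'$ has maximum degree at most $3(b+1)$, and we build it explicitly. A maximal independent set in it has at least $|P'|/(3b+4)$ pairs. ∎

### 4.2 Parallel Implementation of Steps 1–3

Consider a piece with $\nu>D$ vertices and $m_0$ edges. By Lemma 1.6 and sorting, Steps 1 and 3 take $\widetilde O(m_0+\nu)$ work and $\widetilde O(1)$ depth, apart from the recursive calls. Step 2 repeats the following iteration.

1. Drop all live edges whose endpoints are near in $K$.
2. Compute a maximal matching $M$ of the remaining live edges.
3. If $|M|\ge\mu$, run Round$(M)$. Otherwise postpone all endpoints of $M$ and finish.

In the last case we postpone fewer than $2\mu\le\nu/(8\ell)$ vertices. No live edge then remains, because $M$ is maximal.

The endpoints of $M$ are distinct and have degree at least $D>q$ in the piece. Hence $q|M|\le m_0$. The oracle queries and the selection therefore take $\widetilde O(m_0)$ work. The graphs $K,Q_1,\dots,Q_q$ have total size $\widetilde O(\nu)$, and we rebuild their oracles in parallel.

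Each of the $\widetilde O(1)$ iterations thus takes $\widetilde O(m_0+\nu)$ work and $\widetilde O(1)$ depth. We process all weight classes, and all pieces on one level, in parallel. By Claim 3.4, the total work is $\widetilde O(m)$ and the depth is $\widetilde O(1)$. Lemma 3.5 gives size $\widetilde O(fn)$, and Corollary 3.9 gives polylogarithmic stretch. This proves Theorem 1.3(1). ∎

## 5 Vertex Connectivity Certificates

**Observation 5.1.** Let $f=\lambda$, and suppose that every edge of $G$ is $t$-protected in $H$ for some finite $t$. Let $r\le\lambda$. If $G$ has $r$ internally vertex-disjoint $u$–$v$ paths, then so does $H$. The same holds for edge-disjoint paths.

*Proof.* Suppose that $H$ does not have $r$ internally vertex-disjoint $u$–$v$ paths. By Menger's theorem, some set $F$ with $|F|<r$ separates $u$ from $v$ in $H$. Here $F$ consists of vertices other than $u$ and $v$, and possibly the edge $(u,v)$.

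One of the $r$ paths in $G$ avoids $F$. Each of its edges is protected, so its two endpoints are connected in $H\setminus F$. Thus $u$ and $v$ are connected in $H\setminus F$, a contradiction.

For edge-disjoint paths, use the same argument with an edge cut $F$. ∎

*Proof of Theorem 1.3(2).* We may assume that $\lambda\le n$. Run the algorithm of Section 4 with $f=\lambda$, ignoring weights. Its output has $\widetilde O(\lambda n)$ edges, and it is a certificate by Corollary 3.9 and Observation 5.1. ∎

## A Missing Proofs

*Proof of Lemma 1.6.* The weighted set balancing theorem of [GG24] splits the ground set into two parts so that a set of size $y$ has $y/2\pm O(\sqrt{y\ell})$ elements in each part. It is deterministic, with $\widetilde O(T)$ work and $\widetilde O(1)$ depth. By the AM–GM inequality, this number lies in
$$\Big(1\pm\frac1{4\ell}\Big)\frac y2\ \pm\ b_0,\qquad\text{for an integer } b_0=\Theta(\ell^2).$$

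Apply the theorem $\log_2q\le\ell$ times. Each time, use the nonempty intersections of the original sets with the current color classes. Their total size does not grow.

The multiplicative errors combine to a factor between $(1-\frac1{4\ell})^\ell\ge\frac12$ and $(1+\frac1{4\ell})^\ell\le2$. Each additive error is multiplied by at most $2/3$ in every later step, so these errors sum to at most $3b_0$. Take $b=3b_0$. ∎

*Proof of Lemma 1.7.* We follow the monotone path counting of [BHP24, BHHT26]. The hypothesis implies that $X$ is simple. Give each edge the index of its matching. Call a walk *monotone* if it has exactly $s$ edges and their indices strictly increase.

*There are at most $N^2$ monotone walks.* Suppose that two distinct monotone walks have the same start and the same end. Delete their longest common suffix. The remaining walks are nonempty, and they end at the same vertex with different edges. These two edges share a vertex, so their indices differ. Let $e$ be the one with the larger index.

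All other edges of the two remaining walks have smaller indices than $e$. They form a walk of at most $2s-1$ edges between the endpoints of $e$. This contradicts the hypothesis.

*A subgraph with $y$ edges has at least $y-sN/2$ monotone walks.* Place a token on each vertex. Process the edges of the subgraph in order of index, swapping the two tokens at the ends of each edge. The tokens make $2y$ moves in total, and each token follows strictly increasing indices.

If $y\ge sN/2$, some token makes at least $s$ moves, which gives a monotone walk. Delete one edge of this walk and repeat.

*Sampling.* If $|E(X)|\le sN$, we are done. Otherwise, retain each edge independently with probability $p=sN/|E(X)|$. A monotone walk has $s$ distinct edges, so it survives with probability $p^s$. Comparing the two bounds in expectation gives
$$p^sN^2\ \ge\ sN-sN/2\ \ge\ N .$$
Hence $|E(X)|=sN/p\le sN^{1+1/s}$. ∎
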